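\documentclass[aps,a4paper,onecolumn]{revtex4}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\begin{document}

\title{Multiple scattering of GWs on wormholes: sharp limits on the foreshadow and the afterglow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scattering of a gravitational-wave burst by a homogeneous isotropic gas of wormholes at arbitrary optical depth $\tau$. The energy transport equation, treated so far in the single-scattering approximation, is solved to all orders for any distribution of distances between entrances and of delays in throats. We then determine the largest effect that such a gas can produce. In units of the energy that the burst would deliver in empty space, the energy in the tails is always less than $3\tau$, and we give its exact maximum for every $\tau$. The largest energy that can arrive ahead of the direct signal is $\tau\ln 2+O(\tau^2)$ at small depth and $a_*\sqrt{\tau}+O(\tau^{1/3})$ at large depth, with an explicit constant $a_*\approx0.227$. For a fixed gas with bounded distances and delays the afterglow decays as $t^{-3/2}$. If this gas contains any shortcuts, its foreshadow behaves as $\sqrt{\tau}\,e^{-\gamma\tau}$ with $\gamma<1$ and exceeds the mean direct signal exponentially. The tails never increase the stochastic background of a given population of sources.
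\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves (GWs) from binary mergers \cite{LIGO} pass through ordinary matter almost without scattering. This makes them a clean probe of exotic objects with large cross-sections, such as the relic wormholes that have been proposed as an explanation of dark matter \cite{KS07}. A ray that falls on one entrance of a wormhole leaves from the other, which may be far away. Part of the scattered signal can therefore reach the observer before the direct wave.

Kirillov, Lecian and Savelova \cite{KLS} derived an energy transport equation (ETE) for GWs in a gas of wormholes and found its single-scattering solution. They showed that a burst acquires an advanced tail (the foreshadow) and a retarded tail (the afterglow). They also estimated that the tails may carry up to $10^3$ times the energy of the direct wave, that the flux decays as $1/t$, and that the tails enhance the stochastic background. Their estimates use optical depths $\tau\gtrsim5$. At such depths a typical graviton meets many wormholes, and the first order does not describe the signal. A second difficulty is that the distribution of wormholes is unknown, so a result for one distribution does not tell how large the effect can be.

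In the present paper we remove both restrictions. We measure the scattered energy that falls on a unit area in units of the energy that the same burst delivers in empty space. Let $\mathcal E_{tot}$ be its total value and $\mathcal E_{adv}$ the part that arrives before the direct signal. Our main result is that, to all orders of scattering,
\begin{equation}\label{main1}
\max\mathcal E_{tot}=\mathcal E_0(\tau),\qquad \frac{\pi^2}{4}\,\tau<\mathcal E_0(\tau)<3\tau ,
\end{equation}
\begin{equation}\label{main2}
\sup\mathcal E_{adv}=
\begin{cases}
\tau\ln2+O(\tau^2), & \tau\to0,\\
a_*\sqrt\tau+O(\tau^{1/3}), & \tau\to\infty .
\end{cases}
\end{equation}
The extrema are taken over all homogeneous isotropic gases with the given optical depth. The function $\mathcal E_0$ is given in (\ref{E0}) and the constant $a_*$ in (\ref{astar}). Thus the separation of entrances can only reduce the total energy in the tails. The foreshadow alone can exceed the whole unscattered signal by an arbitrarily large factor, but this factor grows only as $\sqrt\tau$. For a fixed gas we also find the asymptotic form of both tails, including the prefactors. The late flux decays as $t^{-3/2}$, so that the mean amplitude behaves as $h\sim t^{-3/4}$.

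The plan of the paper is the following. Section II recalls earlier results. Section III specifies the gas and the ETE, and Sec.~IV gives the solution to all orders. In Sec.~V we derive (\ref{main1}) and (\ref{main2}), the dependence of the tails on time, and their contribution to the background. Section VI discusses the range of validity. Auxiliary estimates are proved in the Appendices.

\section{Scattering by a gas of wormholes: preliminary results}

The scattering of waves by one wormhole was studied by Cl\'ement \cite{Clement}. The kinetic description of a gas of wormholes and the diffuse halo that it creates around a source were developed in \cite{KSZ,KS11,KSS}. An iteration over many wormholes appears in \cite{Sav} for the Green function of a Euclidean field, where arrival times and energy fluxes do not arise.

The closest work is \cite{KLS}. For a source at distance $R$ and entrances separated by a fixed distance $\Lambda=\chi R$, it expresses the first-order flux through a function $J(\xi,\chi)$ of $\xi=ct/R$, and the first-order energy through a function $C(\chi)$. In particular,
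\begin{equation}\label{JC}
J(\xi,0)=\frac{(4\pi)^2}{\xi}\ln\frac{\xi+1}{\xi-1}\quad(\xi>1),\qquad
C(\chi)=\frac{\pi^2}{4}\min\Big(1,\frac1\chi\Big).
\end{equation}
At this order there is no foreshadow for $\chi>2$. We are not aware of a calculation of these tails beyond the first order, or of bounds valid for all gases.

The case $\Lambda=0$ without delays is the classical problem of isotropic transport. Its stationary point-source solution was given by Case, de Hoffmann and Placzek \cite{CHP}, and the time-dependent expansion in the number of collisions is studied in \cite{Paas,GP,MMS}. The summation of the series in Sec.~IV is the usual one for continuous-time random walks \cite{MW}. In Sec.~V\,C we apply a known method of renewal theory, an exponential change of measure followed by a local limit theorem \cite{NS,Mog}. The extremal problems (\ref{main1}) and (\ref{main2}) need two further ingredients. One is a comparison principle, based on the fact that the scattered part of the solution of \cite{CHP} is the Newtonian potential of a positive mass. The other is a bound on the probability that a sum of isotropic jumps ends in a thin spherical shell. We derive it from Ball's inequality \cite{Ball}; it is similar in spirit to the Poisson-type anti-concentration bounds of \cite{FKS}.

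\section{Energy transport equation}

We keep the physical assumptions of \cite{KLS}: geometric optics, random phases, a flat static background, and point-like throats at rest that re-radiate isotropically. The frequency is then conserved, and we omit it from the notation. All fluxes are averages over the positions of the wormholes.

A wormhole has a throat radius $b$, a vector $\Lambda\mathbf n$ joining its entrances ($\mathbf n^2=1$), and a delay $\eta\ge0$ spent in the throat. The gas is homogeneous, with number density $n_w$. The direction $\mathbf n$ is isotropic and independent of the other parameters. The inverse mean free path is $\mu=2\pi n_w\overline{b^2}$, and the optical depth to the source is $\tau=\mu R$. We use units in which
\begin{equation}
c=1,\qquad\mu=1,\qquad\text{so that}\quad R=\tau .
\end{equation}
By a \emph{gas} we mean any probability distribution of the pair $(\Lambda,\eta)$ on $[0,\infty)^2$. It describes the wormholes that a ray actually meets, so it includes the weight $b^2$. Averages are denoted by $\langle\dots\rangle$. Ordinary isotropic scatterers correspond to $\Lambda=\eta=0$.

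Let $W(\mathbf x,\mathbf e,t)$ be the energy density of waves moving in the direction $\mathbf e$, and let $I=\int W d\Omega_e$ be the flux summed over directions. For a burst of unit energy at the origin the ETE of \cite{KLS} takes the form
\begin{equation}\label{ETE}
\left(\partial_t+\mathbf e\cdot\nabla+1\right)W
=\frac1{4\pi}\big\langle I(\mathbf x-\Lambda\mathbf n,t-\eta)\big\rangle
+\frac1{4\pi}\delta(\mathbf x)\delta(t).
\end{equation}
The coefficient of the first term on the right is fixed by the requirement that a wormhole emits exactly the energy that it absorbs.

\section{Scattering of gravitational waves to all orders}

Integration of (\ref{ETE}) along rays and over directions gives
\begin{equation}
I=I_0+I_0*Q*I,\qquad I_0=\frac{e^{-t}}{4\pi r^2}\,\delta(t-r),\qquad
Q=\langle\delta(\mathbf x-\Lambda\mathbf n)\delta(t-\eta)\rangle ,
\end{equation}
where $r=|\mathbf x|$ and $*$ denotes convolution. Convolutions commute, so all the jumps can be collected together:
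\begin{equation}\label{series}
I=\sum_{n\ge0}I_n,\qquad
I_n(\mathbf x,t)=\big\langle G_n(\mathbf x-\mathbf S_n,t-H_n)\big\rangle,\qquad G_n=I_0^{*(n+1)} .
\end{equation}
Here $\mathbf S_n=\sum_{i=1}^n\Lambda_i\mathbf n_i$ and $H_n=\sum_{i=1}^n\eta_i$ are the total jump and the total delay for $n$ independent wormholes. The integral of $(I_0*Q)^{*n}$ over space and over $t\le T$ is at most $T^n/n!$. Hence the series converges at every optical depth, and it is the only retarded solution whose energy is integrable over finite time intervals.

The function $G_n$ describes $n$ ordinary scatterings. It vanishes for $r>t$, and
\begin{equation}\label{pn}
\int G_n\,d^3x=p_n(t)\equiv e^{-t}\,t^n/n! .
\end{equation}
The ratio $G_n/p_n$ is the probability density of $\sum_{i=0}^nu_i\mathbf e_i$, where the $\mathbf e_i$ are independent isotropic unit vectors and the lengths $u_i$ are uniformly distributed on the simplex $\sum u_i=t$. The first term is \cite{Paas}
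\begin{equation}\label{G1}
G_1=\frac{e^{-t}}{4\pi rt}\ln\frac{t+r}{t-r},\qquad r<t .
\end{equation}
For fixed $\Lambda$ and $\eta=0$ this gives $4\pi R^2I_1=e^{-t}J(\xi,\chi)/(4\pi)^2$. The tail of \cite{KLS} is this term without the damping factor. Its normalization there is also larger by $4\pi$ than the one required by the conservation law (\ref{pn}).

In empty space the burst delivers the energy $1/(4\pi R^2)$ per unit area. We therefore define the scattered flux $\delta I=\sum_{n\ge1}I_n$ and the ratios
\begin{equation}\label{Edef}
\mathcal E(R,T)=4\pi R^2\int_0^T\delta I(R,t)\,dt,\qquad
\mathcal E_{tot}=\mathcal E(R,\infty),\qquad \mathcal E_{adv}=\mathcal E(R,R).
\end{equation}
The mean direct signal in these units is $e^{-\tau}$. In geometric optics this is the probability that the line of sight is free. A direct signal that is actually detected has strength $1$.

\section{Tails: energy and time structure of the scattered signal}

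\subsection{Total energy in tails}

Integration over time removes the delays. Put $\Phi_0=e^{-r}/(4\pi r^2)$ and $w=\langle\delta(\mathbf x-\Lambda\mathbf n)\rangle$. Then
\begin{equation}\label{dPhi}
\delta\Phi\equiv\int_0^\infty\delta I\,dt=\sum_{n\ge1}\Phi_0^{*(n+1)}*w^{*n}.
\end{equation}
Let $\Psi=\sum_{n\ge1}\Phi_0^{*(n+1)}$ be the same quantity for $\Lambda=0$. The known point-source solution for conservative isotropic scattering is \cite{CHP}
\begin{equation}\label{CHP}
\Phi_0+\Psi=\frac1{4\pi r}\Big[3+\int_1^\infty g(\kappa)e^{-\kappa r}d\kappa\Big],\qquad
\frac1{g(\kappa)}=\Big(1-\frac1\kappa\,\mathrm{artanh}\frac1\kappa\Big)^2+\frac{\pi^2}{4\kappa^2}.
\end{equation}
In Appendix \ref{appPsi} we show that $g<1$, that $\int_1^\infty(1-g)\,d\kappa=3-\pi^2/4$, and that
\begin{equation}\label{Psi}
\Psi(r)=\frac1{4\pi r}\Big[\frac{\pi^2}4+\int_1^\infty\big(1-g(\kappa)\big)\big(1-e^{-\kappa r}\big)d\kappa\Big].
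\end{equation}

The function $(1-e^{-\kappa r})/r$ is the Newtonian potential of the positive density $\kappa^2e^{-\kappa r}/(4\pi r)$. Hence $\Psi$ is the potential of a point mass and a density that is positive everywhere. By Newton's theorem the mean of $1/|\mathbf x-\Lambda\mathbf n|$ over $\mathbf n$ is $1/\max(r,\Lambda)\le1/r$. Applying this to every element of mass, we get
\begin{equation}\label{super}
w*\Psi\le\Psi .
\end{equation}
The inequality is strict at every $r>0$ unless $\Lambda=0$ with probability one.

Let $\delta\Phi^{(N)}$ be the sum of the first $N$ terms of (\ref{dPhi}), with $\delta\Phi^{(0)}=0$. We have
\begin{equation}
\delta\Phi^{(N+1)}=w*\Phi_0*\big(\Phi_0+\delta\Phi^{(N)}\big),\qquad \Psi=\Phi_0*(\Phi_0+\Psi).
\end{equation}
If $\delta\Phi^{(N)}\le\Psi$, these relations and (\ref{super}) give $\delta\Phi^{(N+1)}\le w*\Psi\le\Psi$. By induction $\delta\Phi\le w*\Psi\le\Psi$. Thus, for every gas and every $\tau>0$,
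\begin{equation}\label{E0}
\mathcal E_{tot}\le\mathcal E_0(\tau)\equiv
\tau\Big[\frac{\pi^2}4+\int_1^\infty\big(1-g(\kappa)\big)\big(1-e^{-\kappa\tau}\big)d\kappa\Big],
\end{equation}
with equality if and only if $\Lambda=0$ with probability one. The ratio $\mathcal E_0/\tau$ increases from $\pi^2/4$ to $3$. This proves (\ref{main1}). If we use $\Psi<3/(4\pi r)$ in $w*\Psi$, we also obtain
\begin{equation}\label{Echi}
\mathcal E_{tot}<3\tau\big\langle\min(1,1/\chi)\big\rangle=\frac{12}{\pi^2}\,\tau\langle C(\chi)\rangle .
\end{equation}
The sum of all orders therefore never exceeds the correctly normalized, undamped first order $\tau\langle C(\chi)\rangle$ by more than $22\%$.

At $\tau=5$ the tails carry less than $15$ times the energy of a detected direct signal. A factor $10^3$ requires $\tau>333$. At smaller depths such a factor can appear only in comparison with the mean direct signal $e^{-\tau}$, which includes the blocked lines of sight. Since $\mathcal E_{tot}$ is finite, no gas has a flux that decays asymptotically as $1/t$.

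\subsection{Energy in the foreshadow}

We consider the energy received before any time $T\le R$; the whole foreshadow corresponds to $T=R$. Introduce the projection of $G_n$ on an axis and its time integral,
\begin{equation}
m_n(z,t)=2\pi\int_{|z|}^\infty rG_n(r,t)\,dr,\qquad M_n(z)=\int_0^Tm_n(z,t)\,dt .
\end{equation}
The function $m_n$ is even in $z$, does not increase with $|z|$, vanishes for $|z|>t$, and has the integral $p_n(t)$ over $z$. Therefore
\begin{equation}\label{mbounds}
m_n(z,t)\le m_n(0,t),\qquad 2|z|\,m_n(z,t)\le p_n(t).
\end{equation}
All lengths in the distribution $G_n/p_n$ scale with $t$, so $m_n(0,t)$ is proportional to $p_n(t)/t$, that is, to $p_{n-1}(t)$. The coefficient is found by integrating over $t$, which gives the projection of $\Phi_0^{*(n+1)}$ at $z=0$. The Fourier transform of $\Phi_0$ is $A(k)=k^{-1}\arctan k$, and we get
\begin{equation}\label{Bn}
m_n(0,t)=B_n\,p_{n-1}(t),\qquad B_n=\frac1\pi\int_0^\infty A(k)^{n+1}dk\le B_1=\ln2 .
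\end{equation}

For $|\mathbf x|=R$ the mean of $G_n(\mathbf x-\mathbf S,t)$ over the directions of $\mathbf S$ is
\begin{equation}
\frac1{2RS}\int_{|R-S|}^{R+S}rG_n\,dr=\frac{m_n(R-S,t)-m_n(R+S,t)}{4\pi RS}.
\end{equation}
The last term vanishes for $t\le R$. With $S_n=|\mathbf S_n|$, Eq.~(\ref{series}) gives the exact expression
\begin{equation}\label{adv}
\mathcal E(R,T)=\sum_{n\ge1}\Big\langle\frac R{S_n}\int_0^{T}m_n(R-S_n,t-H_n)\,dt\Big\rangle
\le\sum_{n\ge1}\Big\langle\frac R{S_n}M_n(R-S_n)\Big\rangle .
\end{equation}
Here $m_n=0$ at negative times, and the event $S_n=0$ contributes nothing. Equality holds when $\eta=0$. In that case a gas with a fixed $\chi>2$ does have a foreshadow, because $S_2$ takes all values between $0$ and $2\Lambda$.

\emph{Lower bound.} Take a gas without delays in which $\Lambda=R$ with probability $f$ and $\Lambda=0$ otherwise. If exactly one of $n$ jumps is nonzero, then $S_n=R$. Keeping only these events in (\ref{adv}), we find
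\begin{equation}\label{F}
\mathcal E(R,T)\ge F(f,T)\equiv\sum_{n\ge1}nf(1-f)^{n-1}M_n(0).
\end{equation}
In Appendix \ref{appF} we show that $\max_fF=a_*\sqrt T+O(1)$, and that $f=\lambda_*/T$ gives this value. Here $\lambda_*$ is the unique positive root of $\int_0^\lambda\sqrt y\,e^{-y}dy=2\lambda^{3/2}e^{-\lambda}$, and
\begin{equation}\label{astar}
\lambda_*\approx2.28,\qquad a_*=\sqrt{3/\pi}\;\lambda_*e^{-\lambda_*}\approx0.227 .
\end{equation}

\emph{Upper bound for small $T$.} We claim that
\begin{equation}\label{short}
\frac RS\,M_n(R-S)\le T\max_{|R-S|\le t\le T}m_n(0,t),
\end{equation}
where the right side is zero if the range is empty. For $S\ge R$ this follows from (\ref{mbounds}). For $S<R$ we use in addition that the range has length $T-R+S\le TS/R$. By (\ref{Bn}) the right side is at most $T^n\ln2/(n-1)!$. Summing over $n$, and using (\ref{F}) with $f=1$, we obtain
\begin{equation}\label{smallT}
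(1-e^{-T})\ln2\le\sup\mathcal E(R,T)\le Te^T\ln2 .
\end{equation}

\emph{Upper bound for large $T$.} In (\ref{adv}) we write $R/S=1+(R-S)/S$ and drop the second term when it is negative. Appendix \ref{appF} proves, for $1\le T\le R$,
\begin{equation}\label{sums}
\sum_{n\ge1}M_n(0)<1.4\sqrt T,\qquad
\sum_{n\ge1}\sup_{0<S<R}\frac{R-S}S\,M_n(R-S)<2+\tfrac12\ln T .
\end{equation}
Since $M_n(z)\le M_n(0)$, every gas obeys the explicit bound
\begin{equation}\label{explicit}
\mathcal E(R,T)<1.4\sqrt T+2+\tfrac12\ln T .
\end{equation}

To find the sharp constant we use the fact that $S_n$ cannot stay close to $R$ for all $n$. In Appendix \ref{appShell} we prove that, for every gas, every $n\ge1$ and $0<\epsilon\le1/2$,
\begin{equation}\label{shell}
\Pr\big(|S_n-R|\le\epsilon R\big)\le nf(1-f)^{n-1}+8\sqrt\epsilon,\qquad
f=\Pr\big(\Lambda>\epsilon^{1/4}R\big).
\end{equation}
The essential point is that $f$ does not depend on $n$. We apply the first inequality in (\ref{mbounds}) inside this shell and the second outside it. With (\ref{sums}) and $\sum_np_n\le1$ this gives
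\begin{equation}
\sum_{n\ge1}\langle M_n(R-S_n)\rangle\le F(f,T)+11.2\sqrt{\epsilon T}+\frac T{2\epsilon R}.
\end{equation}
For $8\le T\le R$ we choose $\epsilon=T^{-1/3}$ and add the second sum in (\ref{sums}). Together with (\ref{F}) we find
\begin{equation}
0\le\sup\mathcal E(R,T)-\max_fF(f,T)\le12\,T^{1/3}+2+\tfrac12\ln T .
\end{equation}
Therefore, uniformly in $R\ge T$,
\begin{equation}\label{sharp}
\sup\mathcal E(R,T)=a_*\sqrt T+O(T^{1/3}).
\end{equation}
Setting $T=R=\tau$ in (\ref{smallT}) and (\ref{sharp}) proves (\ref{main2}).

The asymptotically optimal gas has a simple meaning. One long wormhole takes a graviton to the sphere on which the observer lies. Ordinary scatterings then keep it in a layer of thickness $\sqrt T$ around this sphere, which it crosses about $\sqrt T$ times. A second long wormhole would remove it from the layer. The best compromise is to meet on average $\lambda_*$ long wormholes during the time $T$. This gas is tuned to the distance of the source. We now turn to a gas that is fixed while $R$ and $t$ vary.

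\subsection{The dependence on time}

In this subsection we assume that $\Lambda\le\Lambda_{max}$ and that $\eta$ is bounded. The integrals of $I_0$ and $Q$ with the weight $e^{\mathbf q\cdot\mathbf x-st}$ are, for $q=|\mathbf q|$ and $s>q-1$,
\begin{equation}
\hat I_0(q,s)=\frac1{2q}\ln\frac{1+s+q}{1+s-q},\qquad
\hat Q(q,s)=\Big\langle e^{-s\eta}\,\frac{\sinh q\Lambda}{q\Lambda}\Big\rangle .
\end{equation}
As $s$ grows from $q-1$, their product decreases from infinity to zero. Hence the dispersion relation
\begin{equation}\label{disp}
\hat I_0(q,s)\,\hat Q(q,s)=1
\end{equation}
has a unique root $s(q)>q-1$. In Appendix \ref{appTime} we show that $s(0)=s'(0)=0$ and $s''>0$. We also show that, for every fixed $q\ge0$ and $R_0>0$,
\begin{equation}\label{profile}
\sum_{n\ge2}I_n(R,t)=\frac{K(q)\,e^{st-qR}}{(2\pi t)^{3/2}}
\left[\exp\Big(-\frac{(R-s't)^2}{2s''t}\Big)+O(t^{-3/10})\right],\qquad
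K(q)=\frac{\hat I_0}{|\partial_s(\hat I_0\hat Q)|}\,\frac q{s'\sqrt{s''}},
\end{equation}
as $t\to\infty$, uniformly in $R\ge R_0$. All functions are taken at $s=s(q)$, and $q/s'$ means $1/s''(0)$ at $q=0$. The choice $s'(q)=v$ describes the signal that arrives with the apparent velocity $v=R/t$.

\emph{Afterglow.} Put $q=0$. Expansion of (\ref{disp}) gives $s=Dq^2+O(q^4)$ with the coefficient $D$ written below. For $R_0\le R=O(\sqrt t)$ the term $I_1$ is exponentially small by (\ref{G1}), and we find
\begin{equation}\label{late}
\delta I=\frac{1+o(1)}{1+\langle\eta\rangle}\,\frac{e^{-R^2/4Dt}}{(4\pi Dt)^{3/2}},\qquad
D=\frac{2+\langle\Lambda^2\rangle}{6\,(1+\langle\eta\rangle)} .
\end{equation}
At a fixed distance the mean amplitude $h\propto\sqrt{\delta I}$ therefore decays as $t^{-3/4}$. The exponent is the same for all these gases.

\emph{Foreshadow.} We call a wormhole a shortcut if $\Lambda>\eta$. If there are no shortcuts, then $S_n\le H_n$, and (\ref{series}) shows that $\mathcal E_{adv}=0$. Suppose that shortcuts have a positive probability. Then, for some $v>1$, the distribution $I_0*Q$ gives a positive weight to the region $x_3>vt$. It follows that $\hat I_0\hat Q\to\infty$ along the line $s=vq$, so $s(q)>vq$ for large $q$. Since $s'(0)=0$ and $s''>0$, there is a unique $q_*>0$ with $s'(q_*)=1$. Define
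\begin{equation}\label{gamma}
\gamma=q_*-s(q_*)=\max_{q\ge0}\,[q-s(q)] .
\end{equation}
We have $\gamma>0$ because $s(0)=s'(0)=0$, and $\gamma<1$ because $s(q)>q-1$.

We now integrate (\ref{profile}) with $q=q_*$ over $t<R$. The product $e^{qR-st}\sum_{n\ge2}I_n$ is bounded at all times (Appendix \ref{appTime}), and $s(q_*)>0$. Hence the times $t<R/2$ give an exponentially small correction, and the rest of the integral is dominated by $R-t=O(1)$. By (\ref{short}) the first order contributes at most $R\,e^{\Lambda_{max}-R}\ln2$ to $\mathcal E_{adv}$, which is negligible since $\gamma<1$. We obtain, as $\tau\to\infty$,
\begin{equation}\label{fore}
\mathcal E_{adv}=\sqrt{\frac2\pi}\,\frac{K(q_*)}{s(q_*)}\,\sqrt\tau\,e^{-\gamma\tau}\,\big[1+o(1)\big].
\end{equation}
Thus any fraction of shortcuts makes the foreshadow of a sufficiently distant source stronger than its mean direct signal, by a factor proportional to $\sqrt\tau\,e^{(1-\gamma)\tau}$. The first order is itself damped as $e^{-\tau}$, so this effect is entirely due to multiple scattering. When $\eta=0$, the function $\hat Q$ depends only on $q$, and (\ref{disp}) is solved explicitly:
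\begin{equation}
s(q)=q\coth\frac q{\hat Q(q)}-1,\qquad
1-\gamma=\min_{q>0}\frac{2q}{e^{2q/\hat Q(q)}-1}.
\end{equation}

\subsection{General signals and the stochastic background}

The signal of a source of finite duration is the convolution of $I$ with its luminosity. The bounds (\ref{E0}) and (\ref{Echi}) then hold unchanged.

Consider a homogeneous population of sources that emits the power $j(t)$ per unit volume, and an arbitrary gas. The integral $\int I_n\,d^3x$ is the probability that at time $t$ a graviton is in free flight after exactly $n$ passages through wormholes. These events exclude each other, so $\int I\,d^3x\le1$, with equality when $\eta=0$. The mean energy density of the background is therefore
\begin{equation}\label{bg}
\rho(t)=\int^t dt'\,j(t')\int I(\mathbf x,t-t')\,d^3x\le\int^tj(t')\,dt' .
\end{equation}
The right side is the background without wormholes. The accumulated tails at most replace the energy removed from the direct signals.

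An enhancement of the kind suggested in \cite{KLS} exists only relative to the events that are seen directly. These contribute $\int^tj(t')e^{-(t-t')}dt'$. For constant emission during a time $t$ the full background exceeds this part by at most the factor $t/(1-e^{-t})$, which is attained for $\eta=0$.

\section{Outlook}

Equations (\ref{E0}), (\ref{explicit}), (\ref{sharp}) and (\ref{bg}) hold without any knowledge of the distances between entrances or of the delays. A mean signal above these limits cannot come from a homogeneous isotropic gas described by the ETE. The asymptotic forms (\ref{late}) and (\ref{fore}) require in addition that the distances and delays are bounded.

The results extend to a spatially flat Friedmann model in which the throats and the distances between them follow the expansion. Null rays are conformally invariant, so Eq.~(\ref{ETE}) then holds for the number of gravitons in comoving coordinates and conformal time. The energy of each graviton acquires the usual redshift factor. Throats of fixed physical size give a time-dependent $\mu$, and we have not proved the extremal bounds for that case.

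We have taken the ETE as given, and all statements concern the mean flux. They do not exclude a bright echo from one favourably placed wormhole. They also do not cover clustered or fractal distributions, which \cite{KLS} discusses qualitatively, or anisotropic re-radiation. In those cases the convolution structure of (\ref{series}) changes, and the sharp limits remain to be found.

\appendix

\section{Function $\Psi(r)$}\label{appPsi}

Put $y=1/\kappa\in(0,1)$ and $a=y\,\mathrm{artanh}\,y$. The inequality $g<1$ is equivalent to
\begin{equation}
a(2-a)<\pi^2y^2/4 .
\end{equation}
For $y>2/\pi$ it holds because $a(2-a)\le1$. For $y\le2/\pi$ we use that $\mathrm{artanh}(y)/y$ increases, which gives
\begin{equation}
a(2-a)<2a\le\pi y^2\,\mathrm{artanh}(2/\pi)<2.37\,y^2<\pi^2y^2/4 .
\end{equation}

Since $\Phi_0=(4\pi r)^{-1}\int_1^\infty e^{-\kappa r}d\kappa$, Eq.~(\ref{CHP}) gives
\begin{equation}\label{Psi2}
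\Psi=\frac1{4\pi r}\Big[3-\int_1^\infty(1-g)e^{-\kappa r}d\kappa\Big].
\end{equation}
The Fourier transform of this relation is
\begin{equation}
\frac{A^2}{1-A}=\frac3{k^2}-\int_1^\infty\frac{1-g}{k^2+\kappa^2}\,d\kappa .
\end{equation}
We multiply it by $k^2$ and let $k\to\infty$. Since $kA\to\pi/2$, monotone convergence gives $\int_1^\infty(1-g)\,d\kappa=3-\pi^2/4$. Substitution in (\ref{Psi2}) yields (\ref{Psi}).

\section{Functions $F(f,T)$ and $M_n(z)$}\label{appF}

\emph{The maximum of $F$.} Using (\ref{Bn}) and the identity $(1-f)^{n-1}p_{n-1}(t)=e^{-ft}p_{n-1}((1-f)t)$, we have
\begin{equation}
F(f,T)=\int_0^Tfe^{-ft}\sum_{n\ge1}nB_n\,p_{n-1}\big((1-f)t\big)\,dt .
\end{equation}
The function $A$ is decreasing and square integrable, and $A=1-k^2/3+O(k^4)$. Laplace's method gives $B_n=\sqrt{3/(4\pi n)}\,[1+O(1/n)]$, so that $nB_n=\sqrt{3n/(4\pi)}+O(1)$. Next, $\sum_nn\,p_{n-1}(x)=x+1$ and $\sum_np_{n-1}(x)/n\le1/x$. Jensen's inequality then gives
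\begin{equation}
\sqrt x\le\sum_{n\ge1}\sqrt n\,p_{n-1}(x)\le\sqrt{x+1}.
\end{equation}
Since $\int_0^Tfe^{-ft}dt\le1$, we obtain, uniformly in $f$ and $T$,
\begin{equation}
F(f,T)=\sqrt{(1-f)T}\,\phi(fT)+O(1),\qquad
\phi(\lambda)=\sqrt{\frac3{4\pi\lambda}}\int_0^\lambda\sqrt y\,e^{-y}dy .
\end{equation}
The derivative $\phi'$ has the sign of $2\lambda^{3/2}e^{-\lambda}-\int_0^\lambda\sqrt y\,e^{-y}dy$. This expression vanishes at $\lambda=0$, has the derivative $2\sqrt\lambda\,(1-\lambda)e^{-\lambda}$, and is negative at infinity. Hence it has one positive root $\lambda_*$, where $\phi$ takes its maximum value $a_*$. Thus $F\le a_*\sqrt T+O(1)$ for all $f$, and $F(\lambda_*/T,T)=a_*\sqrt T+O(1)$.

\emph{The first sum in (\ref{sums}).} We use the inequality $A(k)\le(1+4k^2/\pi^2)^{-1/2}$. With $k=\tan\alpha$ it reads $\sin^{-2}\alpha-\alpha^{-2}\le1-4/\pi^2$. This is true on $(0,\pi/2]$, because the left side has positive Taylor coefficients and equality holds at $\alpha=\pi/2$. The substitution $k=(\pi/2)\tan\beta$ now gives $B_n\le\frac12\int_0^{\pi/2}\cos^{n-1}\beta\,d\beta$. On this interval $1-\cos\beta\ge4\beta^2/\pi^2$, and therefore
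\begin{equation}
\sum_{n\ge1}m_n(0,t)\le\frac12\int_0^{\pi/2}e^{-t(1-\cos\beta)}d\beta\le\frac{\pi^{3/2}}{8\sqrt t}.
\end{equation}
Integration over $t$ gives $\sum_nM_n(0)\le\frac14\pi^{3/2}\sqrt T<1.4\sqrt T$.

\emph{The second sum in (\ref{sums}).} Let $0<S<R$. The function $m_n(R-S,t)$ vanishes unless $t\ge R-S\ge T-S$. By (\ref{mbounds}),
\begin{equation}
\frac{R-S}S\,M_n(R-S)\le\frac1{2S}\int_{\max(0,T-S)}^Tp_n(t)\,dt
\le\frac e2\,p_n(T)+\frac12\int_0^T\frac{p_n(t)\,dt}{\max(1,T-t)} .
\end{equation}
The first term on the right covers $S\le1$, because $p_n(t)\le e\,p_n(T)$ for $T-1\le t\le T$. The second covers $S>1$, because then $S\ge\max(1,T-t)$ in the range of integration. The sum over $n$ is at most $\frac12(e+1+\ln T)<2+\frac12\ln T$.

\section{Probability to reach a thin shell}\label{appShell}

We use Ball's cube slicing inequality \cite{Ball} in its equivalent form for random vectors \cite{CKT}. For fixed lengths $\Lambda_i$, not all zero, and independent isotropic unit vectors $\mathbf n_i$ in three dimensions,
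\begin{equation}\label{Ball}
\Big\langle\Big|\sum_i\Lambda_i\mathbf n_i\Big|^{-1}\Big\rangle\le\sqrt2\,\Big(\sum_i\Lambda_i^2\Big)^{-1/2}.
\end{equation}

Statement (\ref{shell}) is scale invariant, so we set $R=1$. Fix the lengths $\Lambda_1,\dots,\Lambda_n$, and let $P$ be the probability, over the directions, that $|S_n-1|\le\epsilon$. Divide the jumps into two groups with vector sums $\mathbf Y_1,\mathbf Y_2$ and sums of squared lengths $\sigma_1^2,\sigma_2^2$. The two vectors are independent and isotropic. For given $|\mathbf Y_1|$ and $|\mathbf Y_2|$, the quantity $S_n^2$ is uniformly distributed on an interval of length $4|\mathbf Y_1||\mathbf Y_2|$. The shell corresponds to an interval of length $4\epsilon$. Hence, by (\ref{Ball}),
\begin{equation}\label{two}
P\le\epsilon\,\langle|\mathbf Y_1|^{-1}\rangle\langle|\mathbf Y_2|^{-1}\rangle\le\frac{2\epsilon}{\sigma_1\sigma_2}.
\end{equation}
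Call a jump long if $\Lambda_i^2>\sqrt\epsilon$, and put $\sigma^2=\sum_i\Lambda_i^2$.

\emph{The first case} is that at least two jumps are long. We put two of them in different groups. Then $\sigma_1\sigma_2>\sqrt\epsilon$, and (\ref{two}) gives $P\le2\sqrt\epsilon$.

\emph{The second case} is that no jump is long and $\sigma^2\ge2\sqrt\epsilon$. The partial sums of $\Lambda_i^2$ grow in steps of at most $\sqrt\epsilon$, so one of them lies between $\frac12\sqrt\epsilon$ and $\frac32\sqrt\epsilon$. It defines two groups with $\sigma_1^2,\sigma_2^2\ge\frac12\sqrt\epsilon$, and (\ref{two}) gives $P\le4\sqrt\epsilon$.

\emph{The third case} is that no jump is long and $\sigma^2<2\sqrt\epsilon$. The mean of $S_n^2$ is $\sigma^2$, and the shell requires $S_n\ge1/2$. Chebyshev's inequality gives $P\le4\sigma^2<8\sqrt\epsilon$.

The only remaining possibility is that exactly one jump is long. It has the probability $nf(1-f)^{n-1}$, and there we use $P\le1$. Averaging over the lengths gives (\ref{shell}).

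\section{Flux at large times}\label{appTime}

Take $\mathbf q$ along the direction to the observer and $s=s(q)$. By (\ref{disp}),
\begin{equation}
\nu=e^{\mathbf q\cdot\mathbf x-st}\,(I_0*Q),\qquad \bar I_0=e^{\mathbf q\cdot\mathbf x-st}I_0/\hat I_0
\end{equation}
are probability distributions in spacetime. They have exponential tails, because $1+s-q>0$. The exponential weight passes through convolutions, so
\begin{equation}\label{tilt}
e^{qR-st}I_n=\hat I_0\;\bar I_0*\nu^{*n}.
\end{equation}

Let $(\mathbf X,\Theta)$ have the distribution $\nu$. Its mean duration is $\bar\Theta=|\partial_s(\hat I_0\hat Q)|>0$, so $s$ is a smooth function of $\mathbf q$ by the implicit function theorem. Clearly $s(0)=0$, and $s'(0)=0$ by isotropy. Put $\mathbf v=\nabla_{\mathbf q}s$. Differentiating the identity $\int\nu=1$ once and twice with respect to $\mathbf q$, we find that $\mathbf X-\mathbf v\Theta$ has zero mean and covariance $\bar\Theta\,\Sigma$, where $\Sigma$ is the Hessian of $s$. Its eigenvalue is $s''$ along $\mathbf q$ and $s'/q$ in the two transverse directions. The distribution $\nu$ is not confined to a hyperplane, so its covariance is nondegenerate and $s''>0$.

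\emph{High orders.} The modulus of the characteristic function of $\nu$ at $(\mathbf k,\omega)$ is at most that of $\bar I_0$, which is bounded by
\begin{equation}
\frac1{2\hat I_0}\int_{-1}^1\frac{dy}{\sqrt{(1+s-q)^2+(\omega-ky)^2}}
=O\Big(\frac{\ln(2+k)}{1+k+|\omega|}\Big).
\end{equation}
Its fifth power is integrable in four dimensions. We use the following consequence of the local limit theorem (Theorem 19.2 of \cite{BR}). Suppose that a distribution $\nu$ in four dimensions has mean $\bar z$, finite third moments, a nondegenerate covariance, and a characteristic function with an integrable power. Then, for $n\ge n_0$, the distribution $\nu^{*n}$ has a continuous density, and
\begin{equation}\label{LLT}
|\nu^{*n}(z)-\varphi_n(z)|\le\mathrm{const}\cdot n^{-5/2}\big(1+|z-n\bar z|/\sqrt n\big)^{-3},
\end{equation}
where $\varphi_n$ is the Gaussian density with the same mean and covariance.

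In particular $\nu^{*n}=O(n^{-2})$, so $U=\sum_{n\ge n_0}\nu^{*n}$ is bounded. Put $N=t/\bar\Theta$ and use $|z-n\bar z|\ge\bar\Theta|N-n|$. The errors (\ref{LLT}) sum to $O(t^{-2})$ over $N/2\le n\le2N$, and to $O(t^{-3}\ln t)$ over the other $n$.

With $\mathbf y=\mathbf x-\mathbf vt$ we have $\varphi_n=n^{-2}\varphi\big(\mathbf y/\sqrt n,\bar\Theta(N-n)/\sqrt n\big)$, where $\varphi$ is a fixed centered Gaussian density. The terms with $|n-N|>N^{3/5}$ sum to less than any power of $1/t$. In the other terms we replace $n$ by $N$ in the prefactor and in the square roots. This changes each term by $O(N^{-12/5})$ and their sum by $O(N^{-9/5})$. What remains is a Riemann sum over the last argument of $\varphi$, which differs from the integral by $O(N^{-2})$. Thus, uniformly in $\mathbf x$,
\begin{equation}\label{U}
U(\mathbf x,t)=\frac{\exp(-\mathbf y\cdot\Sigma^{-1}\mathbf y/2t)}{\bar\Theta\,(2\pi t)^{3/2}\sqrt{\det\Sigma}}+O(t^{-9/5}).
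\end{equation}
Convolution with $\bar I_0$ preserves (\ref{U}). Indeed, a shift along the light cone by a time $t'<t/2$ changes the main term by $O(t'/t^2)$, while shifts with $t'>t/2$ have exponentially small weight and $U$ is bounded. At the observer $\mathbf y$ is parallel to $\mathbf q$, with the component $R-s't$, and $\sqrt{\det\Sigma}=s'\sqrt{s''}/q$. By (\ref{tilt}) the orders $n\ge n_0$ give the right side of (\ref{profile}).

\emph{Low orders.} It remains to bound the orders $2\le n<n_0$. We use the representation of $G_n$ given after (\ref{pn}). Let $u\ge u'$ be the two longest of the $n+1$ free flights. The density of their vector sum is at most $1/(8\pi uu'r)$. The other flights and all the jumps add an independent isotropic vector, so by Newton's theorem the density at the observer is at most $1/(8\pi uu'R)$.

If the total flight time is $t$, then $u\ge t/(n+1)$ and $u'\ge(t-u)/n$. Each variable $1-u_i/t$ has the density $ny^{n-1}$ on $(0,1)$, and its inverse has a finite mean for $n\ge2$. Hence $\langle1/(uu')\rangle=O(t^{-2})$. The delays are bounded, so $I_n\le\mathrm{const}\cdot t^{n-2}e^{-t}/R$. Moreover, $I_n$ vanishes for $R>t+n\Lambda_{max}$. For $R\ge R_0$ we conclude that
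\begin{equation}
e^{qR-st}I_n\le\mathrm{const}\cdot t^{n-2}e^{-(1+s-q)t}.
\end{equation}
These terms are bounded at all times and exponentially small at large times. This completes the proof of (\ref{profile}), and shows that $e^{qR-st}\sum_{n\ge2}I_n$ is bounded.

\end{document}
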